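\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumptions}{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\op}{o_{\PP}(1)}
\newcommand{\Op}{O_{\PP}(1)}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}
\allowdisplaybreaks

\begin{document}

\title[Distribution-free testing for point processes in total variation]{Distribution-free goodness-of-fit testing for point processes in total variation}
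\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a parametric intensity model is fitted to one path of a marked point process on $[0,T]$. We construct an explicit correction of the fitted intensity that restores the random time change theorem: the residuals on the whole observation window converge in total variation to independent unit-rate Poisson processes. All tests of the Poisson hypothesis thus become asymptotically valid at once. This strengthens a theorem of Baars, Can and Laeven, who obtained weak convergence of one test process, on a proper subinterval, for stationary models. We need neither stationarity nor a limit law for the estimator. For stationary models we also show that the correction costs no local power, and we obtain tests that are consistent against ergodic alternatives without any mixing condition.
\end{abstract}

\maketitle

\section{Introduction}

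Earthquake catalogues, spike trains, disease records and order flows are commonly described by a point process $N$ whose conditional intensity $\lambda_\theta$ is specified up to a parameter $\theta\in\RR^m$. Often only one path is available. It must then serve both for estimating $\theta$ and for checking the model.

The usual check goes back to \citet{Ogata}. By the random time change theorem \citep{Meyer}, measuring time in each coordinate by its true compensator turns $N$ into a vector of independent unit-rate Poisson processes. This makes every test of the Poisson hypothesis available. The theorem fails when the true parameter $\theta_0$ is replaced by an estimator $\hat\theta$, and the resulting error is as large as the fluctuations of the standard test statistics; see \citet{RB} and \citet{ElAroui}.

Several remedies are known. For large populations observed over a fixed period, \citet[Section VI.3.3.4]{ABGK} and \citet{Sun} apply the innovation martingale transformation of \citet{Kh81}, while \citet{CKL} use a unitary transformation; see also \citet{Kh20}. \citet{KV} propose a bootstrap for the time-changed residuals and prove it valid for inhomogeneous Poisson processes. The work closest to ours is \citet{BCL}, henceforth BCL. For a stationary ergodic model and an estimator satisfying a central limit theorem, their Theorem~4 shows that a transform of the compensated counting process converges weakly to a standard Wiener process on $[0,\tau]$, for each $\tau<1$, where time is measured in units of $T$. They leave open the nonstationary case and the construction of a distribution-free test based on the random time change.

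These results are weak limit theorems for one particular process or statistic. In this paper we repair the time change itself. We construct an observable intensity $\tilde\lambda$, equal to a fitted intensity times an explicit factor, with compensators $\tilde\Lambda^{(k)}$, such that
\begin{equation}\label{eq:intro}
\PP\Big(N^{(k)}(t)=\Pi^{(k)}\big(\tilde\Lambda^{(k)}(t)\big)\text{ for all }t\le T\text{ and all }k\Big)\longrightarrow1,
\end{equation}
where the $\Pi^{(k)}$ are independent unit-rate Poisson processes on a suitable probability space. The main result is Theorem~\ref{thm:main}. It uses $3m$ auxiliary normal variables, which Theorem~\ref{thm:det} removes.

The construction conditions on an asymptotically sufficient statistic. Given this statistic, the law of the data hardly depends on $\theta_0$, and the score process behaves like a bridge. The correction factor is the change of intensity that produces this bridge. Conditioning on an exactly sufficient statistic is a classical device \citep{Durbin,OQ}. Asymptotic sufficiency and the discretization of estimators are due to \citet{LeCam}. \citet{BJ} condition on a randomly perturbed estimator and obtain resampling tests that are valid, in total variation, for arbitrary statistics; their idea is the starting point of our proof. We also use initial enlargement of filtrations \citep{Jacod}, Lindeberg's replacement method, and Gaussian approximations to Doob's $h$-transform, as in \citet{SMZ}. What we add is an explicit \emph{intensity} for the approximate conditional law, valid up to the final time, for dependent data and under first-order smoothness. No sampling from a conditional law is then needed.

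The contribution relative to BCL is fourfold.
\begin{enumerate}
\item Weak convergence of one process on $[0,\tau]$ is replaced by convergence in total variation of all residuals on the whole window. In particular, the Kolmogorov--Smirnov test on the rescaled gaps becomes asymptotically exact, which answers their question about the random time change.
\item Stationarity is not needed. We verify our conditions for Hawkes processes with a general time-varying baseline. Spatiotemporal processes are also covered.
\item Their own test process converges on all of $[0,1]$, and $\sqrt T$-consistency of the estimator suffices.
\item Against stationary alternatives at distance $T^{-1/2}$, their process has the same weak limit as under the null. Tests based on $\tilde\lambda$ approach the Neyman--Pearson bound.
\end{enumerate}
The price of convergence in total variation is a finite, nonsingular Fisher information; see Remark~\ref{rem:compare}.

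Section~\ref{sec:setup} states the assumptions. Section~\ref{sec:main} constructs $\tilde\lambda$ and gives the main results. Section~\ref{sec:gof} derives testing procedures, Section~\ref{sec:power} studies their power, and Section~\ref{sec:end} concludes. Appendix~A lists the standard facts that we use, and Appendix~B contains the proofs.

\section{Problem setup and assumptions}\label{sec:setup}

Let $N$ be a point process on $(0,T]\times E$ with finitely many events $z_i=(t_i,x_i)$, no two of them simultaneous. It is adapted to an observed right-continuous filtration $(\mathcal F_t)$ on $(\Omega,\mathcal F_T,\PP)$, which may contain an initial history and covariates. The mark space $E$ is standard Borel and carries a $\sigma$-finite measure $\nu$. The $d$-variate case is $E=\{1,\dots,d\}$ with counting measure. We write $z=(t,x)$ and $\dd z=\dd t\,\nu(\dd x)$. Integrals $\int_0^t$ extend over $(0,t]\times E$, integrals without limits extend over $(0,T]\times E$, and $\dd z$ is usually omitted.

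The model is a family of strictly positive predictable processes $\lambda_\theta(z)$, jointly measurable in $\theta$, with $\int\lambda_\theta<\infty$. The parameter ranges over an open set $\Theta\subset\RR^m$, and we extend the family to $\theta\in\RR^m$ in any fixed way. The null hypothesis is
\[
H_0:\quad N\text{ has intensity }\lambda_0:=\lambda_{\theta_0}\text{ for some }\theta_0\in\Theta .
\]
It is assumed throughout, except where Section~\ref{sec:power} says otherwise. All objects may depend on $T$. Limits are taken as $T\to\infty$, and random limits are in probability unless $\Rightarrow$ indicates weak convergence. Put
\[
\dd M=\dd N-\lambda_0\,\dd z,\qquad \|\psi\|^2=\int|\psi|^2\lambda_0,\qquad
L^\theta_t=\prod_{t_i\le t}\frac{\lambda_\theta(z_i)}{\lambda_0(z_i)}\exp\Big(-\int_0^t(\lambda_\theta-\lambda_0)\Big).
\]
Note that $\|\psi\|$ is random. We write $|\cdot|$ for Euclidean and operator norms, $I$ for the identity matrix, $p_V$ for the $\mathcal N(0,V)$ density, and $p=p_I$.

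Fix deterministic invertible matrices $A=A_T$. A deterministic sequence $\theta=\theta_0+Ah$ is called \emph{local} if $h=h_T$ is bounded.

\begin{assumptions}\label{as:1}
There are a predictable $\RR^m$-valued process $f$ with $\|f\|<\infty$ and known numbers $\delta=\delta_T\in(0,1)$ with $\delta\to0$, such that:
\begin{enumerate}
\item $\int ff^\top\lambda_0\to I$;
\item $\|f\ind\{|f|>\delta/2\}\|\to0$;
\item $\|\sqrt{\lambda_\theta/\lambda_0}-1-\frac12h^\top f\|\to0$ along every local sequence.
\end{enumerate}
\end{assumptions}

These are the usual conditions for local asymptotic normality, with $f=A^\top\partial_\theta\log\lambda_\theta|_{\theta=\theta_0}$ in smooth models. Only the total information at time $T$ has to converge, and no rate is required. Next we list what must be computable from the data.

\begin{assumptions}\label{as:2}
There are an observable, jointly measurable family of predictable processes $f_\theta$, an estimator $\hat\theta$, and an observable invertible matrix $\hat A$, such that:
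\begin{enumerate}
\item $\|f_\theta\sqrt{\lambda_\theta/\lambda_0}-f\|\to0$ along every local sequence;
\item $A^{-1}(\hat\theta-\theta_0)=\Op$ and $A^{-1}\hat A\to I$.
\end{enumerate}
\end{assumptions}

The following conditions are used only to avoid randomization.

\begin{assumptions}\label{as:3}
There are a known deterministic invertible matrix $B$ and a known time $T'<T$, such that:
\begin{enumerate}
\item $A^{-1}B$ and its inverse are bounded;
\item $\int_{T'}^T|f|^2\lambda_0\to0$ and $\delta^2\int_{T'}^T\lambda_0\to\infty$.
\end{enumerate}
\end{assumptions}

We verify these assumptions in two settings. In both, a dot denotes the gradient in $\theta$, the matrices $H_t(\theta)$ below are taken to be finite, and
\begin{equation}\label{eq:tuning}
s_\theta=\frac{\dot\lambda_\theta}{\lambda_\theta},\quad H_t(\theta)=\int_0^ts_\theta s_\theta^\top\lambda_\theta,\quad \delta=T^{-1/3},\quad B=T^{-1/2}I,\quad T'=T-T^{3/4}.
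\end{equation}
A subscript $0$ stands for $\theta_0$. In the first setting, ``stationary'' always means jointly stationary and ergodic with $N$, and $\EE^\circ\psi=\EE\int_E\psi(0,x)\,\nu(\dd x)$.

\begin{assumptions}[Stationary models]\label{as:4}\leavevmode
\begin{enumerate}
\item The process $N$ and the family $(\lambda_\theta)$ are stationary and do not depend on $T$. Moreover, $\EE^\circ\lambda_0<\infty$, and $\theta\mapsto\lambda_\theta(z)$ is continuously differentiable on $\Theta$.
\item For a neighborhood $U$ of $\theta_0$ we have $\EE^\circ\sup_{\theta\in U}|\dot\lambda_\theta|^2/\lambda_\theta<\infty$, and $\mathcal I=\EE^\circ[s_0s_0^\top\lambda_0]$ is nonsingular.
\item $\sqrt T(\hat\theta-\theta_0)=\Op$.
\end{enumerate}
\end{assumptions}

\begin{proposition}\label{prop:stat}
Assumptions~\ref{as:4} imply Assumptions~\ref{as:1}--\ref{as:3}, with $A=(T\mathcal I)^{-1/2}$, $f=As_0$ and
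\begin{equation}\label{eq:statchoice}
\Gamma_t(\theta)=\frac TtH_t(\theta)+\sqrt T\,I,\qquad f_\theta=\ind\{t>\sqrt T\}\,\Gamma_t(\theta)^{-1/2}s_\theta,\qquad \hat A=\Gamma_T(\hat\theta)^{-1/2}.
\end{equation}
\end{proposition}

\begin{remark}\label{rem:compare}
Unlike BCL, we assume no limit law for $\hat\theta$. On the other hand, Assumption~\ref{as:4}(ii) is not among the hypotheses of their Theorem~4. It is a locally dominated form of the Fisher information condition that they impose to treat maximum likelihood. Theorem~\ref{thm:bcl} below does not need it.
\end{remark}

\begin{proposition}[Nonstationary Hawkes processes]\label{prop:hawkes}
Let $N$ be unmarked and start empty at time $0$, and let
\[
\lambda_\theta(t)=\mu_\theta(t)+\sum_{t_i<t}k_\theta(t-t_i),\qquad k_\theta\ge0,\quad\int_0^\infty k_{\theta_0}(t)\,\dd t<1,
\]
where $\mu_\theta$, but not $k_\theta$, may depend on $T$. Suppose that both are twice continuously differentiable in $\theta$, and that the following hold uniformly in $t$, $T$, and $\theta$ near $\theta_0$:
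\begin{enumerate}
\item $\mu_\theta$ is bounded away from zero, and $\mu_\theta$ and its first two $\theta$-derivatives are bounded;
\item $k_\theta$ and its first two $\theta$-derivatives are dominated by a bounded integrable function $\bar k$.
\end{enumerate}
Let $\Gamma(\theta)=\EE_\theta H_T(\theta)$, replaced by $I$ if it is not finite and positive definite. If $T\Gamma(\theta_0)^{-1}$ is bounded and $\sqrt T(\hat\theta-\theta_0)=\Op$, then Assumptions~\ref{as:1}--\ref{as:3} hold with $f_\theta=\Gamma(\theta)^{-1/2}s_\theta$ and $\hat A=\Gamma(\hat\theta)^{-1/2}$.
\end{proposition}

No regularity of the baseline in $t$ is required beyond measurability, and $\Gamma(\theta_0)/T$ need not converge.

\section{Asymptotically distribution-free residual process}\label{sec:main}

The construction has four steps.
\begin{enumerate}[label=(\arabic*)]
\item For each $\theta$ we modify the score process so that its jumps are small and its bracket never exceeds $I$.
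\item We find the change of intensity that steers this process to a prescribed endpoint.
\item We replace $\theta$ by an estimator and the endpoint by its observed value, both slightly blurred.
\item We replace blurring by rounding.
\end{enumerate}
All proofs are in Appendix~B.

\subsection{The modified score process}\label{sec:score}
Fix $\theta$. We define a predictable integrand $g=g^\theta$ together with
\[
X_t=X_t^\theta=\int_0^tg\,(\dd N-\lambda_\theta\,\dd z),\qquad J_t=J_t^\theta=\int_0^tgg^\top\lambda_\theta .
\]
Let $f^\delta=f_\theta\ind\{|f_\theta|\le\delta\}$ and $\rho_0=0$. Given $\rho_k$, let $P_k$ be the orthogonal projection onto the range of $I-J_{\rho_k}$, and put $g=P_kf^\delta$ on $(\rho_k,\rho_{k+1}]$. Here $\rho_{k+1}$ is the first time at which the rank of $I-J_t$ falls below that of $P_k$, or $T$ if there is no such time. In words, a direction is dropped once its information reaches one. There are at most $m+1$ stages. Finally, reset $g$ to zero after the first time at which $|X_t|\ge\delta^{-1/4}$. Then, on every path,
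\begin{equation}\label{eq:bounds}
|g|\le\delta,\qquad 0\preceq J_t\preceq I,\qquad |X_t|\le2\delta^{-1/4}.
\end{equation}
These modifications are asymptotically negligible. Put $\Delta_t=\int_0^tf\,\dd M$, $\Delta=\Delta_T$ and $\Sigma_t=\int_0^tff^\top\lambda_0$.

\begin{lemma}\label{lem:score}
Let $\theta=\theta_0+Ah$ be local.
\begin{enumerate}[label=(\alph*)]
\item Under Assumptions~\ref{as:1}, $\Delta\Rightarrow\mathcal N(0,I)$ and $\log L_T^\theta=h^\top\Delta-\frac12|h|^2+\op$. The variables $L_T^\theta$ are uniformly integrable as $T\to\infty$.
\item Under Assumptions~\ref{as:1} and~\ref{as:2}, $\|g-f\|\to0$ and, uniformly in $t\le T$,
\[
J_t=\Sigma_t+\op,\qquad X_t=\Delta_t-\Sigma_th+\op .
\]
\end{enumerate}
\end{lemma}

\subsection{The bridge intensity}
Let $\varepsilon=\sqrt\delta$ and $V_t=(1+\varepsilon)I-J_t$. For $y\in\RR^m$ put $u_t(y)=p_{V_t}(y-X_t)$. If $X$ were Gaussian, this would be the conditional density, at time $t$, of a noisy copy of $X_T$. An event at $z$ multiplies $u(y)$ by
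\begin{equation}\label{eq:R}
R_y(z)=R_y^\theta(z)=\exp\Big\{g(z)^\top V_t^{-1}(y-X_{t-})-\tfrac12\,g(z)^\top V_t^{-1}g(z)\Big\}.
\end{equation}
The likelihood ratio of the intensity $\lambda_\theta R_y$ with respect to $\lambda_\theta$ is
\[
\mathcal E^y_t=\prod_{t_i\le t}R_y(z_i)\exp\Big(-\int_0^t(R_y-1)\lambda_\theta\Big).
\]
For a cube $C\subset\RR^m$, put $u_t(C)=\int_Cu_t(y)\,\dd y$ and
\begin{equation}\label{eq:RC}
R_C(z)=\frac1{u_{t-}(C)}\int_CR_y(z)\,u_{t-}(y)\,\dd y ,
\end{equation}
and define $\mathcal E^C$ from $R_C$ in the same way. The next lemma says that conditioning on the endpoint is almost the same as changing the intensity. It is not asymptotic, and uses nothing about the model except \eqref{eq:bounds}.

\begin{lemma}\label{lem:bridge}
Let $N$ have intensity $\lambda_\theta$ under $\PP_\theta$. Then $\mathcal E^y$ and $\mathcal E^C$ are $\PP_\theta$-martingales, and
\[
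\int_{\RR^m}\EE_\theta\big|u_T(y)-u_0(y)\mathcal E^y_T\big|\,\dd y\le m\sqrt\delta,\qquad
\sum_C\EE_\theta\big|u_T(C)-u_0(C)\mathcal E^C_T\big|\le m\sqrt\delta,
\]
where the sum is over any partition of $\RR^m$ into cubes.
\end{lemma}

\subsection{Replacing $\theta_0$ by an estimator}
Let $Z_1,Z_2,Z_3$ be independent $\mathcal N(0,I)$ vectors, independent of the data, and set
\begin{equation}\label{eq:construct}
\theta'=\hat\theta+\hat AZ_1,\qquad
\bar\theta=\theta'+\hat A\big(X_T^{\theta'}+Z_2\big),\qquad
Y=X_T^{\bar\theta}+\big(V_T^{\bar\theta}\big)^{1/2}Z_3 .
\end{equation}
Thus $\bar\theta$ is a blurred one-step estimator. The \emph{corrected intensity} is
\begin{equation}\label{eq:tilde}
\tilde\lambda=\lambda_{\bar\theta}\,R^{\bar\theta}_Y .
\end{equation}
It is predictable for the enlarged filtration $\mathcal G_t=\mathcal F_t\vee\sigma(\bar\theta,Y)$. From now on $\PP$ also denotes the joint law of $(\omega,\bar\theta,Y)$ on $\Omega\times\RR^{2m}$. We can now state the main result.

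\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:1} and~\ref{as:2}, there are probability measures $\PP^*$ on $\Omega\times\RR^{2m}$ and $(\mathcal G_t)$-predictable processes $\lambda^*$ such that:
\begin{enumerate}
\item $\dTV(\PP,\PP^*)\to0$;
\item under $\PP^*$, the $(\mathcal G_t)$-intensity of $N$ on $(0,T]\times E$ is exactly $\lambda^*$;
\item $\PP\big(\lambda^*=\tilde\lambda\text{ on }(0,T]\times E\big)\to1$.
\end{enumerate}
If every $L^\theta$ is a martingale, one may take $\lambda^*=\tilde\lambda$.
\end{theorem}

So any method that is valid for a fully known intensity in a general filtration can be applied to $\tilde\lambda$, with an error that vanishes uniformly over all such methods. We spell this out for the time change. Partition $E$ into measurable sets $E_1,\dots,E_d$ of positive measure, and put
\[
N^{(k)}(t)=N\big((0,t]\times E_k\big),\qquad\tilde\Lambda^{(k)}(t)=\int_0^t\ind_{E_k}\tilde\lambda,\qquad \ell_k=\tilde\Lambda^{(k)}(T).
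\]
Let $\tilde\Pi^{(k)}$ have the points $\tilde\Lambda^{(k)}(t_i)$, $x_i\in E_k$, on $[0,\ell_k]$. To state the result conveniently, continue it beyond $\ell_k$ by an independent unit-rate Poisson process.

\begin{corollary}\label{cor:poisson}
Under Assumptions~\ref{as:1} and~\ref{as:2}, the total variation distance between the law of $(\tilde\Pi^{(1)},\dots,\tilde\Pi^{(d)})$ and that of $d$ independent unit-rate Poisson processes on $[0,\infty)$ tends to zero. Consequently \eqref{eq:intro} holds.
\end{corollary}

\begin{remark}
For a homogeneous Poisson model, linearizing \eqref{eq:R} gives $\tilde\lambda(t)\approx\{N(T)-N(t-)\}/(T-t)$ away from the endpoint. This is the exact intensity of $N$ given the sufficient statistic $N(T)$.
\end{remark}

\subsection{Removing the randomization}\label{sec:det}
The noise $V_T^{1/2}Z_3$ does two things: it smooths the endpoint, and it brings the total variance up to a deterministic value. Rounding can do the first, and the last few events can do the second.

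Keep $g$ as in Section~\ref{sec:score} up to time $T'$. Let $d_1,\dots,d_m$ be the columns of $(I-J_{T'})^{1/2}$. For $t>T'$, put
\[
g(t,x)=\delta\,d_i\quad\text{if}\quad i-1<\delta^2\int_{T'}^t\lambda_\theta\le i,\qquad i=1,\dots,m,
\]
and $g=0$ otherwise. As before, stop when $|X_t|\ge\delta^{-1/4}$. The bounds \eqref{eq:bounds} still hold. Let $[\vartheta]$ be the point of $B\mathbb Z^m$ with $\vartheta-[\vartheta]\in B[-\frac12,\frac12)^m$, and partition $\RR^m$ into a grid of cubes of side $\varepsilon^{1/4}$. Replace \eqref{eq:construct}--\eqref{eq:tilde} by
\begin{equation}\label{eq:det}
\theta'=[\hat\theta],\qquad\bar\theta=\big[\theta'+\hat AX_T^{\theta'}\big],\qquad\tilde\lambda=\lambda_{\bar\theta}R_C^{\bar\theta},
\end{equation}
where $C$ is the cube containing $X_T^{\bar\theta}$. Let $Y$ be the center of $C$.

\begin{theorem}\label{thm:det}
Under Assumptions~\ref{as:1}--\ref{as:3}, Theorem~\ref{thm:main} and Corollary~\ref{cor:poisson} hold for the intensity \eqref{eq:det}, which is a deterministic function of the data.
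\end{theorem}

Below, $\tilde\lambda$ denotes either version, with Assumptions~\ref{as:3} understood for \eqref{eq:det}.

\section{Goodness-of-fit testing procedures}\label{sec:gof}

\subsection{Testing after a random time change}
The classical procedure needs one additional step.

\begin{algorithm}\leavevmode
\begin{enumerate}
\item Compute $\hat\theta$, $\hat A$ and $f_\theta$, for instance from \eqref{eq:statchoice}.
\item Compute $\tilde\lambda$ from \eqref{eq:tilde} or \eqref{eq:det}.
\item Form the gaps between the consecutive rescaled event times in each coordinate.
\item Apply any test for independent standard exponential variables, with its usual critical value.
\end{enumerate}
\end{algorithm}

Suppose that step (iv) uses deterministic numbers of gaps, which are available with probability tending to one. By Corollary~\ref{cor:poisson}, its rejection probability then differs from that under the Poisson law by $o(1)$, uniformly over all tests. The statistic need not be continuous or have a limit law. The standard statistics may also use all the gaps. Define
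\[
\tilde W^{(k)}(u)=\frac{\tilde\Pi^{(k)}(u\ell_k)-u\ell_k}{\sqrt{\ell_k}},\qquad u\in[0,1],
\]
and let $\tilde F_k$ be the empirical distribution function of the $N^{(k)}(T)$ observed gaps of $\tilde\Pi^{(k)}$.

\begin{corollary}\label{cor:tests}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold, and suppose that $N^{(k)}(T)/n_k\to1$ for deterministic $n_k\to\infty$. Then $\tilde W$ converges weakly in $D([0,1],\RR^d)$ to a standard Wiener process. Moreover, the processes
\[
v\mapsto\sqrt{N^{(k)}(T)}\,\big\{\tilde F_k\big(-\log(1-v)\big)-v\big\},\qquad k=1,\dots,d,
\]
converge weakly to independent standard Brownian bridges.
\end{corollary}

In particular, the Kolmogorov--Smirnov and Cram\'er--von Mises statistics of the rescaled gaps have their classical limit laws.

\subsection{The innovation test process on the whole interval}
Let $E=\{1,\dots,d\}$, and write
\[
\mathscr T\eta(u)=\eta(u)-\int_0^u\frac{\eta(1)-\eta(v)}{1-v}\,\dd v .
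\]
With the empirical normalization of their Algorithm~1, the test process of BCL is
\[
\hat W^{(k)}=\Big(\frac{N^{(k)}(T)}T\Big)^{-1/2}\mathscr T\hat\eta^{(k)},\qquad\hat\eta^{(k)}(u)=\frac1{\sqrt T}\Big(N^{(k)}(uT)-\int_0^{uT}\ind_{\{k\}}\lambda_{\hat\theta}\Big).
\]
The restriction to $[0,\tau]$ in their theorem can be dropped. We use the domination condition from their Remark~1.

\begin{theorem}\label{thm:bcl}
Let Assumptions~\ref{as:4}(i) and (iii) hold, and let $\EE^\circ\sup_{\theta\in U}|\dot\lambda_\theta|<\infty$ for a neighborhood $U$ of $\theta_0$. Then $\hat W$ converges weakly in $D([0,1],\RR^d)$ to a standard Wiener process.
\end{theorem}

\section{Power under alternatives}\label{sec:power}

In this section the model is stationary, and we use \eqref{eq:tuning} and \eqref{eq:statchoice}. For a stationary predictable process $\phi$, put
\[
W_T(\phi,u)=\frac1{\sqrt T}\int_0^{uT}\phi\,\dd M,\qquad\tilde W_T(\phi,u)=\frac1{\sqrt T}\int_0^{uT}\phi\,(\dd N-\tilde\lambda\,\dd z).
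\]
Weighting residuals by functions of the regressors, here the past, is a familiar idea in model checking; see \citet{STZ}.

\subsection{Local alternatives}
Write $\langle\phi,\psi\rangle=\EE^\circ[\phi\psi\lambda_0]$, $\sigma(\phi)=\langle\phi,\phi\rangle^{1/2}$ and $e=\mathcal I^{-1/2}s_0$. Then $\phi_\perp=\phi-\langle\phi,e\rangle^\top e$ is the part of $\phi$ orthogonal to the scores. For bounded stationary predictable $\gamma$, let $\PP^\gamma$ be the law obtained from $\PP$ through the likelihood ratio of the intensity $\lambda_0(1+\gamma/\sqrt T)$.\footnote{If this likelihood ratio is not a true martingale, divide it by its mean, which tends to one.} Below, $W$ is a standard Wiener process, $\Phi$ is the standard normal distribution function, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{theorem}\label{thm:local}
Let Assumptions~\ref{as:4} hold, and let $\phi$ and $\gamma$ be bounded, stationary and predictable.
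\begin{enumerate}[label=(\alph*)]
\item Under $\PP$ and under $\PP^\gamma$, uniformly in $u\in[0,1]$,
\[
\tilde W_T(\phi,u)=W_T(\phi_\perp,u)+\langle\phi,e\rangle^\top\mathscr T\{W_T(e,\cdot)\}(u)+\op .
\]
\item Under $\PP^\gamma$, $\tilde W_T(\phi,\cdot)$ converges weakly on $[0,1]$ to $u\mapsto\sigma(\phi)W(u)+u\langle\phi,\gamma_\perp\rangle$.
\item A test whose asymptotic level is at most $\alpha$ along all local null sequences has asymptotic power at most $1-\Phi(z_\alpha-\sigma(\gamma_\perp))$ against $\PP^\gamma$.
\item If $E=\{1,\dots,d\}$, then $\hat W$ converges to a standard Wiener process under $\PP^\gamma$, for every $\gamma$.
\end{enumerate}
\end{theorem}

Consider the test that rejects when $\tilde W_T(\phi,1)>z_\alpha(T^{-1}\int\phi^2\,\dd N)^{1/2}$. By (b), its asymptotic power is $1-\Phi(z_\alpha-\langle\phi,\gamma_\perp\rangle/\sigma(\phi))$. For $\gamma_\perp\ne0$, this equals the bound in (c) at $\phi=\gamma_\perp$ if $\gamma_\perp$ is bounded, and otherwise approaches it along truncations of $\gamma_\perp$. So the correction loses no information. By (d), a fixed continuous functional of $\hat W$ has no power at this distance.

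\begin{remark}
The right-hand side in (a) involves neither $\hat\theta$ nor the blurring or rounding. If $\ind_{\{k\}}$ is a linear combination of the scores, as for linear Hawkes models that are closed under rescaling the $k$th intensity, then (a) and \eqref{eq:hatW} show that $\tilde W_T(\ind_{\{k\}},\cdot)/\sigma(\ind_{\{k\}})-\hat W^{(k)}\to0$ uniformly. In that case the process of BCL is asymptotically one member of our family.
\end{remark}

\subsection{Fixed alternatives}
Let $(\phi_j)_{j\ge1}$ be stationary predictable processes with $|\phi_j|\le1$, forming a family closed under change of sign. Call the family \emph{total} if every integrable stationary predictable $\psi$ with $\EE^\circ[\phi_j\psi]=0$ for all $j$ vanishes almost everywhere. For a $d$-variate process with its own history, a total family consists of the signed indicators of the events that prescribe the mark and finitely many counts $N^{(k)}[t-b,t-a)$, with rational $0\le a<b$. This follows from the $\pi$--$\lambda$ theorem. Put
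\[
\mathcal M_T=\sum_{j\le T}2^{-j}\exp\Big\{\int\log\Big(1+\frac{\phi_j}{\sqrt T}\Big)\dd N-\frac1{\sqrt T}\int\phi_j\tilde\lambda\Big\}.
\]

\begin{theorem}\label{thm:fixed}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Under $H_0$ and Assumptions~\ref{as:4}, $\PP(\mathcal M_T\ge x)\le1/x+o(1)$, uniformly in $x>0$.
\item Suppose instead that $N$, its intensity $\lambda$ and the family $(\lambda_\theta)$ are stationary, with $\EE^\circ\lambda<\infty$. Suppose that $\hat\theta\to\theta^*\in\Theta$, that $\lambda_\theta$ is continuous in $\theta$, and that $\EE^\circ\sup_{\theta\in U}\lambda_\theta<\infty$ for a neighborhood $U$ of $\theta^*$. If $\EE^\circ|\lambda-\lambda_{\theta^*}|>0$ and $(\phi_j)$ is total, then $\PP(\log\mathcal M_T\ge c\sqrt T)\to1$ for some $c>0$.
\end{enumerate}
\end{theorem}

Any of the preceding tests can therefore be supplemented by the rule ``reject also if $\mathcal M_T\ge T$''. This changes neither its asymptotic size nor its local power, and makes it consistent against every alternative in (b). The device is the power enhancement principle of \citet{FLY}. In contrast to Theorem~5 of BCL, no memory condition is needed, and no class of alternatives is excluded on account of its long-run variance or a constant shift in intensity.

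\section{Concluding remarks}\label{sec:end}

Under local asymptotic normality, the effect of estimation on residual analysis can be removed once, at the level of the intensity, rather than separately for each statistic.

Three limitations remain. First, the normalized information must have a deterministic limit, so models in which it stays random are not covered. Second, Lemma~\ref{lem:bridge} is quantitative but Theorem~\ref{thm:main} is not; a rate would require rates in Assumptions~\ref{as:1} and~\ref{as:2}. Third, the tuning constants were chosen to keep the proofs short. We have not optimized them or studied finite-sample performance.

\section*{Appendix A: Standard facts}

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item \emph{Lenglart's inequality} \citep[I.3.30]{JS}. If $\psi$ is predictable and $\|\psi\|$ is $\op$ or $\Op$, then so is $\sup_t|\int_0^t\psi\,\dd M|$. If $D$ is predictable and $\|\ind_D\|\to0$, then $\PP(N(D)>0)\to0$. A local martingale $\xi$ with $\xi_0=0$ and jumps bounded by $b$ satisfies $\PP(\sup_t|\xi_t|\ge x)\le(\eta+b^2)/x^2+\PP([\xi]_T\ge\eta)$ for all $x,\eta>0$.
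\item \emph{Martingale central limit theorem} \citep[Chapter VIII]{JS}. Let $\psi=\psi_T$ be predictable and vector-valued, with $\|\psi\ind\{|\psi|>\eta\}\|\to0$ for each $\eta>0$. If $\int\psi\psi^\top\lambda_0\to\Sigma$, a constant, then $\int\psi\,\dd M\Rightarrow\mathcal N(0,\Sigma)$. If $\int_0^{uT}\psi\psi^\top\lambda_0\to u\Sigma$ for each $u$, then $u\mapsto\int_0^{uT}\psi\,\dd M$ converges weakly to a Wiener process with covariance $u\Sigma$.
\item \emph{Girsanov's theorem} \citep[Chapters VI and VIII]{Bremaud}. Let $N$ have intensity $\lambda$, and let $R>0$ be predictable with $\int R\lambda<\infty$. Then $\mathcal E_t=\prod_{t_i\le t}R(z_i)\exp(-\int_0^t(R-1)\lambda)$ is a positive local martingale. If it is a martingale, $N$ has intensity $R\lambda$ under the measure with density $\mathcal E_T$. This is the case if $R$ and $\int(R-1)^2\lambda$ are bounded by constants, because $\mathcal E_t^2\exp(-\int_0^t(R-1)^2\lambda)$ is then also a positive local martingale.
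\item \emph{Random time change} \citep{Meyer}. Counting processes without common jumps, whose compensators in a common filtration are continuous and tend to infinity, become independent unit-rate Poisson processes when each is time-changed by its compensator.
\item If $W$ is a standard Wiener process on $[0,1]$, then so is $\mathscr TW$ \citep{Kh81}. The map $\mathscr T$ annihilates linear functions.
\end{enumerate}
We also use contiguity and Le Cam's third lemma \citep[Chapter 6]{vdV}.

\section*{Appendix B: Proofs}

\subsection*{Proofs of Section~\ref{sec:setup}}
Put $q_\theta=\dot\lambda_\theta/\sqrt{\lambda_\theta}$. In both propositions $A$ is symmetric, $\sqrt TA$ and its inverse are bounded, and $f\sqrt{\lambda_0}=Aq_0$. The gradient of $\sqrt{\lambda_\theta}$ is $q_\theta/2$. Hence Assumption~\ref{as:1}(iii) follows from the mean value theorem once we show that, for every $K$,
\begin{equation}\label{eq:q}
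\frac1T\int\sup_{|\theta-\theta_0|\le K/\sqrt T}|q_\theta-q_0|^2\to0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:stat}]
Assumption~\ref{as:1}(i) is the ergodic theorem. Assumption~\ref{as:1}(ii) follows by taking expectations, since $\delta\sqrt T\to\infty$. Let $w_\eta=\sup_{|\theta-\theta_0|\le\eta}|q_\theta-q_0|^2$. By dominated convergence, $\EE^\circ w_\eta\to0$ as $\eta\downarrow0$, which gives \eqref{eq:q}. By Birkhoff's theorem, applied to $w_\eta$ and $q_0q_0^\top$, and the Cauchy--Schwarz inequality,
\[
\lim_{\eta\downarrow0}\limsup_{t\to\infty}\sup_{|\theta-\theta_0|\le\eta}|H_t(\theta)/t-\mathcal I|=0\quad\text{a.s.}
\]
So $\Gamma_t(\theta)/T\to\mathcal I$ uniformly over $\sqrt T\le t\le T$ and over shrinking neighborhoods of $\theta_0$. Together with \eqref{eq:q} and $\EE\int_0^{\sqrt T}|f|^2\lambda_0=m/\sqrt T$, this gives Assumptions~\ref{as:2}. Finally, $\EE\int_{T'}^T|f|^2\lambda_0=mT^{-1/4}$, and $\delta^2\int_{T'}^T\lambda_0$ has the same law as $T^{-2/3}\int_0^{T^{3/4}}\lambda_0$, which tends to infinity. This gives Assumptions~\ref{as:3}.
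\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hawkes}]
Take $A=\Gamma(\theta_0)^{-1/2}$ and $f=As_0$. Work in a neighborhood of $\theta_0$ on which $\sup_\theta\int_0^\infty k_\theta\,\dd t<1$, and write $c$ for constants. Set $\bar k=0$ on $(-\infty,0]$ and $G(t)=1+\sum_i\bar k(t-t_i)$.

Under $\PP_\theta$, the process $N$ is a union of independent clusters whose immigrants form a Poisson process of rate $\mu_\theta\le c$ \citep{HO}. Let $\tau_j$ be the times of the points of a cluster relative to its immigrant, and let $\kappa$ be their number. As the total size of a subcritical Poisson branching process, $\kappa$ has moments of all orders, uniformly in $\theta$. The $n$th cumulant of $G(t)-1$ is at most
\[
c\int_0^\infty\EE_\theta\Big(\sum_j\bar k(v-\tau_j)\Big)^n\dd v\le c\,(\sup\bar k)^{n-1}\,\EE_\theta\kappa^n\int_0^\infty\bar k(v)\,\dd v .
\]
So all moments of $G(t)$ are bounded uniformly in $t$, $T$ and $\theta$. We have $\lambda_\theta,|s_\theta|,|q_\theta|\le cG$ and $|\partial_\theta q_\theta|\le cG^2$. This shows that $\Gamma(\theta_0)/T$ is bounded, and gives \eqref{eq:q} and Assumptions~\ref{as:3}. It also gives Assumption~\ref{as:1}(ii), because $\delta^{-2}\EE\int|f|^4\lambda_0=O(T^{-1/3})$.

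Let $Q(t)=q_0(t)q_0(t)^\top$. Let $Q_b(t)$ be the same quantity computed from the clusters with immigrants in $[t-b,t]$ only. Then $|Q-Q_b|\le cG^2D_b$, where $D_b\le G$ is the contribution of the older clusters to $G$. Uniformly in $t$ and $T$,
\[
\EE D_b(t)\le c\int_b^\infty\EE\sum_j\bar k(v-\tau_j)\,\dd v\longrightarrow0\qquad(b\to\infty).
\]
Hence $\EE|Q-Q_b|\le c(\EE D_b\,\EE G^5)^{1/2}\to0$ uniformly. The process $Q_b$ is $b$-dependent with bounded second moments. Therefore $\EE|H_T(\theta_0)-\Gamma(\theta_0)|=o(T)$, which is Assumption~\ref{as:1}(i).

Now let $\theta$ be local. By \eqref{eq:q}, $\{H_T(\theta)-\Gamma(\theta_0)\}/T\to0$ under $\PP$. Lemma~\ref{lem:score}(a), which uses only Assumptions~\ref{as:1}, shows that the same holds under $\PP_\theta$. These variables are bounded in $L^2(\PP_\theta)$, so $\Gamma(\theta)-\Gamma(\theta_0)=o(T)$. As this holds along every local sequence, it holds uniformly for bounded $h$. With \eqref{eq:q}, Assumptions~\ref{as:2} follow.
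\end{proof}

\subsection*{Proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
Put $r=\sqrt{\lambda_\theta/\lambda_0}$ and $a=r-1$. Then $\|a-\frac12h^\top f\|\to0$, and so $\|a\|^2=|h|^2/4+\op$. Fix $\eta>0$. For large $T$, we have $|a|\le2|a-\frac12h^\top f|$ on $\{|a|>\eta,\ |f|\le\delta/2\}$. With Assumption~\ref{as:1}(ii), this gives
\begin{equation}\label{eq:lind}
\|a\ind\{|a|>\eta\}\|\to0\qquad\text{for every }\eta>0 .
\end{equation}

(a) The limit law of $\Delta$ follows from (F2). We have
\[
\log L_T^\theta=2\int a\,\dd M-\|a\|^2+2\int\{\log(1+a)-a\}\,\dd N,
\]
and the first term is $h^\top\Delta+\op$ by (F1). Choose $\eta_T\downarrow0$ so slowly that $\eta_T^{-1}\|a\ind\{|a|>\eta_T\}\|\to0$. By (F1), with probability tending to one no event has $|a(z_i)|>\eta_T$. Also $\|a^2\ind\{|a|\le\eta_T\}\|\le\eta_T\|a\|\to0$, so $\int a^2\,\dd N=\|a\|^2+\op$. Thus the last term is $-|h|^2/4+\op$, which proves the expansion. Finally, $\EE L_T^\theta\le1$, and every weak limit point of $L_T^\theta$ has mean one. This gives uniform integrability.

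(b) By assumption, $\|f_\theta r-f\|\to0$. We first remove the truncation. Split the set $D=\{|f_\theta|>\delta\}$ into three parts.
\begin{itemize}
\item The part where $|f|>\delta/2$ contributes $\op$ to $\|f\ind_D\|$, by Assumption~\ref{as:1}(ii).
\item Where $|f|\le\delta/2$ and $|a|>1/4$, we have $|f|\le2|a|$, and \eqref{eq:lind} applies.
\item On the rest, $|f_\theta r|\ge3\delta/4$ and $|f|\le\delta/2$, so $|f|\le2|f_\theta r-f|$.
\end{itemize}
Hence $\|f\ind_D\|\to0$ and $\|f^\delta r-f\|\to0$. In particular, $J^\circ_t=\int_0^tf^\delta (f^\delta)^\top\lambda_\theta$ satisfies $J^\circ_T\to I$.

For the moment, let $g$, $J$ and $X$ be defined without the stop at level $\delta^{-1/4}$. We show by induction on $k$ that $\int_0^{\rho_k}|g-f^\delta|^2\lambda_\theta\to0$. This is trivial for $k=0$. If it holds for $k$, then $J^\circ_{\rho_k}=J_{\rho_k}+\op$, and
\[
\int_{\rho_k}^{\rho_{k+1}}|g-f^\delta|^2\lambda_\theta\le\tr\{(I-P_k)(J_T^\circ-J^\circ_{\rho_k})\}=\tr\{(I-P_k)(I-J_{\rho_k})\}+\op .
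\]
The last trace is zero by the definition of $P_k$. After at most $m+1$ steps we obtain
\begin{equation}\label{eq:gr}
\|gr-f\|\to0 .
\end{equation}
This gives $J_t=\Sigma_t+\op$ uniformly. Since $\|ga\|\le\delta\|a\|\to0$, it also gives $\|g-f\|\to0$. Now
\[
X_t=\int_0^tg\,\dd M-2\int_0^tga\lambda_0-\int_0^tga^2\lambda_0 .
\]
Uniformly in $t$, the three terms are $\Delta_t+\op$ by (F1), $-\Sigma_th+\op$ by Cauchy--Schwarz, and at most $\delta\|a\|^2$ in norm. In particular, $\sup_t|X_t|=\Op$. So with probability tending to one the stop does not occur.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bridge}]
Since $V_t\succeq\varepsilon I$, \eqref{eq:bounds} gives
\begin{equation}\label{eq:logR}
|\log R_y|\le|g|\,\delta^{-1/2}\big(|y|+3\delta^{-1/4}\big).
\end{equation}
So for fixed $y$ and $\delta$, $|R_y-1|$ is at most a constant times $|g|$. The same holds for $R_C$, which is an average of the $R_y$ over $y\in C$. As $\int|g|^2\lambda_\theta\le m$, (F3) shows that $\mathcal E^y$ and $\mathcal E^C$ are martingales.

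At an event, $u(y)$ and $\mathcal E^y$ are multiplied by the same factor, so their ratio is continuous. Between events, $w=y-X_t$ has derivative $\int_Eg\lambda_\theta\,\dd\nu$, and $V_t$ has derivative $-\int_Egg^\top\lambda_\theta\,\dd\nu$. The derivative of $p_V$ with respect to $V$, in the direction $gg^\top$, is $\frac12g^\top(\nabla^2p_V)g$. Hence $u_t(y)/\mathcal E^y_t$ is absolutely continuous with derivative $b_t(y)/\mathcal E_t^y$, where, with $V=V_t$,
\[
b_t(y)=\int_E\Big\{p_V(w-g)-p_V(w)+g^\top\nabla p_V(w)-\tfrac12g^\top\nabla^2p_V(w)g\Big\}\lambda_\theta\,\dd\nu .
\]
It follows that
\[
u_T(y)-u_0(y)\mathcal E_T^y=\int_0^T\frac{\mathcal E^y_T}{\mathcal E^y_t}\,b_t(y)\,\dd t .
\]
By the martingale property, $\EE_\theta|u_T(y)-u_0(y)\mathcal E^y_T|\le\EE_\theta\int_0^T|b_t(y)|\,\dd t$. The same argument applies to a cube, with $\int_Cb_t(y)\,\dd y$ in place of $b_t(y)$. For both claims it therefore suffices to bound $\int_0^T\int_{\RR^m}|b_t(y)|\,\dd y\,\dd t$.

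The expression in braces is a third-order Taylor remainder. Its $L^1(\dd y)$-norm is at most
\[
\tfrac16\int_{\RR^m}|(g^\top\nabla)^3p_V(w)|\,\dd w=\tfrac16\,|V^{-1/2}g|^3\,\EE|\xi^3-3\xi|\le|V^{-1/2}g|^3,
\]
where $\xi$ is standard normal. Moreover, $|V^{-1/2}g|\le\delta/\sqrt\varepsilon$, and
\[
\int g^\top V_t^{-1}g\,\lambda_\theta=\log\frac{\det V_0}{\det V_T}\le m\log(1+1/\varepsilon)\le\frac m{\sqrt\varepsilon}.
\]
The required integral is thus at most $m\delta/\varepsilon=m\sqrt\delta$, on every path.
\end{proof}

The next lemma allows us to substitute estimators for local sequences.

\begin{lemma}\label{lem:sub}
Let $\xi(\theta)$ be jointly measurable in the data and $\theta$, with $\xi(\theta)\to0$ along every local sequence. Let $\vartheta$ be random, with $h^\dagger=A^{-1}(\vartheta-\theta_0)=\Op$. Then $\xi(\vartheta)\to0$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
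\item $\vartheta=\vartheta_1+\hat AZ$, where $A^{-1}\hat A\to I$ and $Z\sim\mathcal N(0,I)$ is independent of the data and $\vartheta_1$;
\item $\vartheta\in B\mathbb Z^m$ and Assumption~\ref{as:3}(i) holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $K,\eta>0$. The hypothesis gives $\beta=\sup_{|h|\le K}\PP(|\xi(\theta_0+Ah)|>\eta)\to0$. In case (a), on the event $|A^{-1}\hat A-I|\le1/2$, the conditional density of $h^\dagger$ given the data and $\vartheta_1$ is at most $2^m$. Hence $\PP(|\xi(\vartheta)|>\eta,\ |h^\dagger|\le K)\le(4K)^m\beta+o(1)$. In case (b), the number of lattice points with $|h|\le K$ is bounded, and a union bound applies. Now let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use $h=A^{-1}(\theta-\theta_0)$ as the coordinate, and write $h'$ and $\bar h$ for the coordinates of $\theta'$ and $\bar\theta$. Densities refer to $\PP(\dd\omega)\,\dd h\,\dd y$. In Steps 1--3 we assume that each $L^\theta$ is a martingale, and put $\PP_\theta=L_T^\theta\cdot\PP$.

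\emph{Step 1: the law of $(\omega,\bar h,Y)$.} Lemmas~\ref{lem:score} and~\ref{lem:sub} give $X_T^{\theta'}=\Delta-h'+\op$. With $\Xi=A^{-1}\hat A\to I$, it follows that
\[
h'+\Xi X_T^{\theta'}=\Delta+\op .
\]
Given the data and $Z_1$, the vector $\bar h$ is normal with this mean and covariance $\Xi\Xi^\top$. The total variation distance of this conditional law from $\mathcal N(\Delta,I)$ tends to zero in probability. Given the data and $\bar\theta=\theta$, the density of $Y$ is $u_T^\theta(y)$. So the law of $(\omega,\bar h,Y)$ is within $o(1)$, in total variation, of the law with density
\[
\pi_1=p(h-\Delta)\,u_T^\theta(y).
\]

\emph{Step 2: asymptotic sufficiency.} Put $\pi_2=L_T^\theta\,p(y+h)\,u_T^\theta(y)$. For fixed $h$, let $Y_h=X_T^\theta+(V_T^\theta)^{1/2}Z_3$. Then
\[
\int_{\RR^m}\EE|\pi_1-\pi_2|\,\dd y=\EE\big|p(h-\Delta)-L_T^\theta\,p(Y_h+h)\big| .
\]
By Lemma~\ref{lem:score}, $V_T^\theta\to0$ and $Y_h+h=\Delta+\op$. Since
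\[
p(h-\Delta)=e^{h^\top\Delta-|h|^2/2}\,p(\Delta),
\]
the difference inside the expectation tends to zero in probability. By uniform integrability, the expectation tends to zero. It is also at most $2$, because $p\le1$.

\emph{Step 3: the bridge.} Put
\[
\pi_3=p(y+h)\,p_{(1+\varepsilon)I}(y)\;L_T^\theta\,\mathcal E_T^{\theta,y},
\]
and let $\PP^*$ be the measure with this density. The product of the first two factors is a probability density in $(h,y)$, with $h$-marginal $\mathcal N(0,(2+\varepsilon)I)$. By Lemma~\ref{lem:bridge} and (F3), $L_T^\theta\mathcal E_T^{\theta,y}\cdot\PP$ is a probability measure under which $N$ has intensity $\lambda_\theta R_y^\theta$. So $\PP^*$ is a probability measure. By Fubini's theorem, $\EE^*\int\psi\,\dd N=\EE^*\int\psi\tilde\lambda$ for every $(\mathcal G_t)$-predictable $\psi\ge0$. This is (ii) with $\lambda^*=\tilde\lambda$.

Since $u_0=p_{(1+\varepsilon)I}$, Lemma~\ref{lem:bridge} gives $\int_{\RR^m}\EE|\pi_2-\pi_3|\,\dd y\le m\sqrt\delta$ for each $h$. With Step~2 and dominated convergence, we get
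\[
\int_{|h|\le K}\int_{\RR^m}\EE|\pi_1-\pi_3|\,\dd y\,\dd h\to0\qquad\text{for every }K .
\]
Both $\pi_1$ and $\pi_3$ are probability densities, so the total variation distance between them is the integral of $(\pi_3-\pi_1)^+$. This is at most the last display plus $\PP^*(|h|>K)$. Letting $K\to\infty$ proves (i).

\emph{Step 4: the general case.} Let $\zeta^\theta=T\wedge\inf\{t:L_t^\theta>1/\delta\}$. Since $L^\theta$ is a positive supermartingale, $\PP(\zeta^\theta<T)\le\delta$. The stopped process is a martingale, because it is dominated by $1/\delta+L^\theta_{\zeta^\theta}$. It is the likelihood ratio of the intensity that equals $\lambda_\theta$ up to $\zeta^\theta$ and $\lambda_0$ afterwards. This modified family satisfies Assumptions~\ref{as:1} and~\ref{as:2} with the same $f_\theta$, $\hat\theta$ and $\hat A$, so Steps 1--3 apply to it. Take $\PP^*$ and $\lambda^*$ from the modified family. By Lemma~\ref{lem:sub}, $\zeta^{\theta'}=\zeta^{\bar\theta}=T$ with probability tending to one. On this event the two families give the same $(\bar\theta,Y)$ and the same corrected intensity. This proves (i)--(iii).
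\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poisson}]
Under $\PP^*$, continue the $N^{(k)}$ after time $T$ by independent unit-rate Poisson processes. By Theorem~\ref{thm:main}(ii) and (F4), the residual processes built from $\lambda^*$ are exactly independent unit-rate Poisson processes. By (i) and (iii), replacing $\PP^*$ by $\PP$ and $\lambda^*$ by $\tilde\lambda$ changes their law by $o(1)$ in total variation. A maximal coupling gives \eqref{eq:intro}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
As in Step~4 above, now using Lemma~\ref{lem:sub}(b), we may assume that each $L^\theta$ is a martingale.

Let $\theta$ be local, and ignore the stop at level $\delta^{-1/4}$ for the moment. The integrand is unchanged on $(0,T']$. By Lemma~\ref{lem:score} and Assumption~\ref{as:3}(ii), $J_{T'}\to I$. So $\int_{T'}^T|g|^2\lambda_\theta\le\tr(I-J_{T'})\to0$. Hence \eqref{eq:gr} holds for the new integrand, and the rest of the proof of Lemma~\ref{lem:score}(b) applies to it. Since $r^2\ge\frac12-a^2$, we have $\delta^2\int_{T'}^T\lambda_\theta\to\infty$. Therefore
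\[
J_T=J_{T'}+\sum_id_id_i^\top=I\quad\text{and}\quad V_T=\varepsilon I
\]
with probability tending to one. By uniform integrability of $L_T^\theta$, this also holds under $\PP_\theta$.

Next we claim that
\begin{equation}\label{eq:cube}
\sum_C\EE_\theta\big|\ind\{X_T\in C\}-u_0(C)\mathcal E_T^C\big|\to0 .
\end{equation}
Let $Y^\circ=X_T+V_T^{1/2}Z$, where $Z\sim\mathcal N(0,I)$ is independent of the data. By Lemma~\ref{lem:bridge}, the $\PP_\theta$-density of $Y^\circ$ is within $m\sqrt\delta$ of $u_0$ in $L^1$. So with probability tending to one, $Y^\circ$ is farther than $\varepsilon^{1/3}$ from the faces of the cubes, whose side is $\varepsilon^{1/4}$. Also $|Y^\circ-X_T|\le\varepsilon^{1/3}$ with probability tending to one. Hence
\[
\sum_C\EE_\theta\big|\ind\{X_T\in C\}-u_T(C)\big|=2\,\PP_\theta(X_T\text{ and }Y^\circ\text{ lie in different cubes})\to0,
\]
and \eqref{eq:cube} follows from Lemma~\ref{lem:bridge}.

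Lemmas~\ref{lem:score} and~\ref{lem:sub}(b) give $\bar\theta=[\theta_0+A(\Delta+\op)]$. Let $\theta$ be a local sequence of lattice points. Put $D=A^{-1}B[-\frac12,\frac12)^m$ and $F(y)=\ind_D(y)e^{-h^\top y-|h|^2/2}$, which is uniformly bounded. Write $y_C$ for the center of a cube $C$, and $y^\theta$ for the center of the cube containing $X_T^\theta$. Then
\[
y^\theta=\Delta-h+\op,\qquad L_T^\theta=\exp\big(h^\top y^\theta+\tfrac12|h|^2+\op\big).
\]
Since $\Delta$ is asymptotically normal, the probability that $\Delta-h$ is within $o(1)$ of the boundary of $D$ tends to zero. So $\ind\{\bar\theta=\theta\}-L_T^\theta F(y^\theta)\to0$ in probability, and hence in $L^1$. With \eqref{eq:cube}, this gives
\[
\sum_C\EE\big|\ind\{\bar\theta=\theta,\ X_T^\theta\in C\}-F(y_C)u_0(C)\,L_T^\theta\mathcal E_T^{\theta,C}\big|\to0 .
\]
Moving the expectation inside the absolute value shows that the weights $F(y_C)u_0(C)$ are within $o(1)$, in $\ell^1$, of $w(\theta,C)=\PP(\bar\theta=\theta,\ Y=y_C)$. So the display also holds with the weights $w(\theta,C)$.

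Define $\PP^*$ by drawing $(\theta,C)$ from $w$ and then $\omega$ from $L_T^\theta\mathcal E_T^{\theta,C}\cdot\PP$. The number of lattice points with $|h|\le K$ is bounded, and $\bar h=\Op$. Hence $\dTV(\PP,\PP^*)\to0$. By (F3), $N$ has $(\mathcal G_t)$-intensity $\tilde\lambda$ under $\PP^*$. The proof of Corollary~\ref{cor:poisson} is unchanged.
\end{proof}

\subsection*{Proofs of Section~\ref{sec:gof}}

\begin{proof}[Proof of Corollary~\ref{cor:tests}]
By Corollary~\ref{cor:poisson}, we may couple so that the $\tilde\Pi^{(k)}$ equal independent unit-rate Poisson processes with probability tending to one. Since $\tilde\Pi^{(k)}(\ell_k)=N^{(k)}(T)$, the law of large numbers gives $\ell_k/n_k\to1$. The rescaled compensated Poisson process converges to a Wiener process, and the sequential empirical process of the gaps converges to a Kiefer process \citep{BW}. Both limits have continuous paths. So $\ell_k$ and $N^{(k)}(T)$ may be replaced by $n_k$, and the claims follow.
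\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bcl}]
Fix $k$. Put $\mu_k=\EE^\circ[\ind_{\{k\}}\lambda_0]$, $\eta_T=W_T(\ind_{\{k\}},\cdot)$ and
\[
D_T(u)=\eta_T(u)-\hat\eta^{(k)}(u)=T^{-1/2}\int_0^{uT}\ind_{\{k\}}(\lambda_{\hat\theta}-\lambda_0).
\]
The mean value theorem, dominated convergence and the ergodic theorem give
\[
D_T(u)=u\sqrt T(\hat\theta-\theta_0)^\top\EE^\circ[\ind_{\{k\}}\dot\lambda_0]+\op
\]
uniformly in $u$. By (F5), $\mathscr TD_T\to0$ uniformly on $[0,\tau]$, for each $\tau<1$.

For the remaining interval, stationarity gives, for large $T$,
\begin{gather*}
\EE\big[|D_T(1)-D_T(v)|\,;\ \sqrt T|\hat\theta-\theta_0|\le K\big]\le K(1-v)\,\EE^\circ\sup_{\theta\in U}|\dot\lambda_\theta|,\\
\EE|\eta_T(1)-\eta_T(v)|\le\sqrt{\mu_k(1-v)} .
\end{gather*}
After division by $1-v$, both bounds are integrable at $v=1$. So the parts of the integrals in $\mathscr TD_T$ and $\mathscr T\eta_T$ beyond $\tau$ vanish in probability as $T\to\infty$ and then $\tau\uparrow1$. Since $N^{(k)}(T)/T\to\mu_k$, we obtain
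\begin{equation}\label{eq:hatW}
\sup_{u\le1}\big|\hat W^{(k)}(u)-\mu_k^{-1/2}\mathscr T\eta_T(u)\big|\to0 .
\end{equation}
By (F2), the processes $\mu_k^{-1/2}\eta_T$ converge jointly to independent standard Wiener processes. Continuity of $\mathscr T$ on $[0,\tau]$ and the same tail bound allow us to pass to the limit under $\mathscr T$. Now apply (F5).
\end{proof}

\subsection*{Proofs of Section~\ref{sec:power}}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The proof of Lemma~\ref{lem:score}(a) shows that
\begin{equation}\label{eq:LRgamma}
\log\frac{\dd\PP^\gamma}{\dd\PP}=W_T(\gamma,1)-\tfrac12\sigma(\gamma)^2+\op .
\end{equation}
So $\PP^\gamma$ is contiguous to $\PP$, and it suffices to prove (a) under $\PP$.

(a) Here $f=e/\sqrt T$. Put $S_T=W_T(e,\cdot)$ and $\beta_T(v)=\{S_T(1)-S_T(v)\}/(1-v)$. The claim is that, uniformly in $u$,
\begin{equation}\label{eq:claim}
\tilde W_T(\phi,u)=W_T(\phi,u)-\langle\phi,e\rangle^\top\int_0^u\beta_T(v)\,\dd v+\op .
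\end{equation}
Fix $\tau<1$. Evaluate $g$, $X$, $V$, $r$ and $a$ at $\theta=\bar\theta$. By Lemmas~\ref{lem:score} and~\ref{lem:sub}, we have $\|g-f\|\to0$, $\|2a-\bar h^\top f\|\to0$ and, uniformly in $v\le1$,
\[
V_{vT}=(1-v)I+\op,\qquad X_{vT}=S_T(v)-v\bar h+\op,\qquad Y=X_T+\op .
\]
Let $R=\tilde\lambda/\lambda_{\bar\theta}$. Since $|g|\le\delta$, formula \eqref{eq:R} gives, uniformly for $t\le\tau T$,
\[
R-1=g^\top\{\beta_T(t/T)-\bar h\}+\op\,|g| .
\]
This also holds for the average \eqref{eq:RC}, because the diameter of $C$ tends to zero. Now write
\[
\tilde\lambda-\lambda_0=(R-1)r^2\lambda_0+(2a+a^2)\lambda_0 .
\]
By Cauchy--Schwarz, $T^{-1/2}\int|\psi|\lambda_0\le\Op\|\psi\|$ for every $\psi$. Also $|g(r^2-1)|\le\delta(2|a|+a^2)$ and $\|a\|=\Op$. So we may replace $gr^2$ by $f$, replace $2a$ by $\bar h^\top f$, and drop $a^2$. The terms in $\bar h$ cancel, leaving
\[
\frac1{\sqrt T}\int_0^{\tau T}\big|\tilde\lambda-\lambda_0-f^\top\beta_T(t/T)\lambda_0\big|\to0 .
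\]
By the ergodic theorem, $v\mapsto T^{-1}\int_0^{vT}\phi e\lambda_0$ converges uniformly to $v\langle\phi,e\rangle$, and its total variation is $\Op$. On $[0,\tau]$, the process $\beta_T$ converges weakly to a continuous limit, by (F2). Approximating it by step functions on a fixed fine grid proves \eqref{eq:claim} on $[0,\tau]$.

It remains to bound the oscillation over $[\tau,1]$ of each of the three processes in \eqref{eq:claim}. For $W_T(\phi,\cdot)$ use Doob's inequality. For the integral use $\EE\int_\tau^1|\beta_T(v)|\,\dd v\le2\sqrt{m(1-\tau)}$. For $\tilde W_T(\phi,\cdot)$, Theorems~\ref{thm:main} and~\ref{thm:det} allow us to work under $\PP^*$ with $\lambda^*$ in place of $\tilde\lambda$. The process is then a local martingale with jumps of size $O(T^{-1/2})$. Its quadratic variation over $[\tau,1]$ is at most
\[
\sup\phi^2\cdot N\big((\tau T,T]\times E\big)/T\longrightarrow(1-\tau)\sup\phi^2\cdot\EE^\circ\lambda_0 ,
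\]
so (F1) applies. All three oscillations therefore vanish in probability as $T\to\infty$ and then $\tau\uparrow1$. This proves (a).

(b) Apply (F2), \eqref{eq:LRgamma} and Le Cam's third lemma. Under $\PP^\gamma$, the processes $W_T(\phi_\perp,\cdot)$ and $S_T$ converge jointly to independent Wiener processes with variances $\sigma(\phi_\perp)^2$ and $I$, and with drifts $\langle\phi_\perp,\gamma\rangle$ and $\langle e,\gamma\rangle$. The tail bound for $\beta_T$ transfers by contiguity, so we may pass to the limit under $\mathscr T$. By (F5), $\mathscr TS_T$ converges to a standard Wiener process without drift. Finally, $\sigma(\phi)^2=\sigma(\phi_\perp)^2+|\langle\phi,e\rangle|^2$ and $\langle\phi_\perp,\gamma\rangle=\langle\phi,\gamma_\perp\rangle$.

(c) Take the local null sequence $\theta$ with $h=\langle\gamma,e\rangle$, whose law is given by $L_T^\theta$, normalized if necessary. By Lemma~\ref{lem:score}(a) and \eqref{eq:LRgamma}, the log-likelihood ratio of $\PP^\gamma$ with respect to this law is
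\[
W_T(\gamma_\perp,1)-\langle\gamma_\perp,\gamma\rangle+\tfrac12\sigma(\gamma_\perp)^2+\op=W_T(\gamma_\perp,1)-\tfrac12\sigma(\gamma_\perp)^2+\op .
\]
Since $\langle\gamma_\perp,e\rangle=0$, the variable $W_T(\gamma_\perp,1)$ is asymptotically $\mathcal N(0,\sigma(\gamma_\perp)^2)$ along this null sequence. The bound follows from the Neyman--Pearson lemma.

(d) On a ball around $\theta_0$, we have $\sqrt{\lambda_\theta}\le\sqrt{\lambda_0}+\frac12|\theta-\theta_0|\sup_U|q_\theta|$ and $|\dot\lambda_\theta|=|q_\theta|\sqrt{\lambda_\theta}$. So Assumptions~\ref{as:4} imply the hypotheses of Theorem~\ref{thm:bcl}. By contiguity, \eqref{eq:hatW} holds under $\PP^\gamma$. The limit of $\eta_T$ acquires only a linear drift, which $\mathscr T$ annihilates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
(a) Under $\PP^*$, with $\lambda^*$ in place of $\tilde\lambda$, each exponential in $\mathcal M_T$ has mean at most one, by (F3). Apply Markov's inequality and Theorem~\ref{thm:main} or~\ref{thm:det}.

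(b) The bounds \eqref{eq:bounds} and \eqref{eq:logR} hold on every path, whatever the law of $N$. They give $|Y|=O_\PP(\delta^{-1/4})$ and
\[
\sup_z\big|\log(\tilde\lambda/\lambda_{\bar\theta})\big|=O_\PP(\delta^{1/4}).
\]
Also $|\hat A|\le T^{-1/4}$ by \eqref{eq:statchoice}, and $\delta^{-1/4}=T^{1/12}$. Hence $\bar\theta-\hat\theta=O_\PP(T^{-1/6})$, and $\bar\theta\to\theta^*$. Dominated convergence and the ergodic theorem now give $T^{-1}\int|\tilde\lambda-\lambda_{\theta^*}|\to0$.

The family $(\phi_j)$ is total and closed under change of sign, so $c_j=\EE^\circ[\phi_j(\lambda-\lambda_{\theta^*})]>0$ for some $j$. By the ergodic theorem, $T^{-1}\int\phi_j\,\dd N\to\EE^\circ[\phi_j\lambda]$. Keeping only the $j$th term of $\mathcal M_T$, and using $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we obtain $\log\mathcal M_T\ge\sqrt T\,(c_j+\op)$.
\end{proof}

\end{document}
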